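\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\hn}[1]{\|#1\|_{\mathrm H}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Asymptotically optimal measurement patterns for d-level one-way quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

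\begin{abstract}
One measurement on a linear cluster of $d$-level systems applies a diagonal gate followed by the Fourier transform. We prove that every one-qudit gate can be implemented exactly with $(1+o(1))d$ such measurements, with no arithmetic condition on $d$. This matches the lower bound $d+1$ to leading order. The best previous bound, obtained for the equivalent problem of phase masks in linear optics, was $2d+5$ for even $d$. We also show that $o(d)$ measurements approximate any gate to fixed accuracy in the normalised Hilbert--Schmidt norm.
\end{abstract}

\section{Introduction}

In the one-way quantum computer \cite{RB} each measurement uses up one site of a cluster state, so the number of measurements is the basic cost of a gate. The $d$-level version of the model (d1WQC) is due to Zhou et al.\ \cite{ZZXS}. Clark \cite{Clark} derived it from the valence bond picture of \cite{VC}. He showed that a measurement on a linear cluster performs a gate $U(\vec c)=F\diag(\vec c)$, where $F$ is the Fourier transform, and that these gates generate $U(d)$ when $d$ is an odd prime.

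Let $L(d)$ be the number of these gates needed to produce every element of $U(d)$. Counting parameters gives $L(d)\ge d+1$. The construction in \cite{Clark} writes a gate as a product of $d^2$ exponentials of projectors taken from mutually unbiased bases. From a product formula of the same kind, Romanova and D\"ur \cite{RD} state a bound that equals $4d$ for odd prime $d$. Linear independence of the projectors by itself guarantees such a formula only near the identity, and we do not rely on it.

The same number is studied in optics, as the number of phase masks in a universal interferometer with Fourier mixers. It is finite for every $d$ \cite{BK}. For even $d$, L\'opez Pastor, Lundeen and Marquardt \cite{LLM} proved $L(d)\le 6d+1$. Girouard and Quesada \cite{GQ} improved this to $2d+5$ and left the remaining factor of two as an open problem. Their method reaches odd dimensions by adding a mode, which changes the Fourier transform and is not available to a qudit. Factorisations with $2d-1$ factors are also known if the factors need not be unitary \cite{HP}, and with $2d-1$ masks if Fourier transforms of different sizes are allowed \cite{IW}. Numerical work suggests that about $d$ masks are enough \cite{Saygin}, although \'Alvarez-Vizoso and Barral \cite{AB} have shown that $6\le L(4)\le 7$, so the counting bound is not always attained.

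Here we prove that $L(d)/d\to1$ as $d\to\infty$ through all integers. The result is asymptotic. Its constants are very large, and the proof does not give an efficient method of computing the measurement bases.

The optical constructions lose a factor of two because every second mask is essentially fixed. To use almost all the parameters we return to the idea in \cite{Clark} of passing through about $d$ nearly unbiased bases, at one measurement for each. There are two new steps. We show that such a pattern, supplemented by $o(d)$ measurements, covers a neighbourhood of the identity whose radius shrinks only as a power of $\log\log d$. We also show that any gate can be brought into that neighbourhood with $o(d)$ measurements.

Section \ref{sec:wire} sets up the model and states the main theorem. Section \ref{sec:sparse} constructs sparse and low-rank gates, and section \ref{sec:approx} uses them to approximate an arbitrary gate. Section \ref{sec:exact} solves the exact problem near the identity, and section \ref{sec:proof} puts the parts together. Two technical arguments are left to the appendices.

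\section{Gates on a linear cluster of qudits}\label{sec:wire}

Let $\omega=e^{2\pi\ii/d}$ and $\zeta=-e^{\pi\ii/d}$. For $j\in\Z_d$ put
\[
X\ket j=\ket{j+1},\qquad F\ket j=\frac1{\sqrt d}\sum_{l\in\Z_d}\omega^{jl}\ket l,\qquad Q\ket j=\zeta^{j^2}\ket j .
\]
Then $F^4=1$, and completing the square gives
\begin{equation}\label{eq:chirp}
F^\dagger QF=\gamma\,Q^{-1}FQ^{-1}\quad\text{for a phase }\gamma .
\end{equation}

A linear cluster consists of an input qudit followed by $k$ qudits in the state $F\ket0$, with a controlled-$Z$ gate applied between neighbours. Finding the first qudit in the state $\ket b$ passes the input to the second through the operator $F\diag(\bar b)$. For a vector of phases $\vec c$, measuring in the basis $\{U(\vec c)^\dagger\ket s\}$ therefore performs $X^{-s}U(\vec c)$. Pauli errors are moved to the end by cyclically shifting the later phase vectors \cite{Clark}. Thus $k$ adaptive measurements perform any product of $k$ gates $U(\vec c)$, deterministically and up to a known Pauli error.

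\begin{defn}
The length $\len(U)$ is the least $k$ such that $U=U(\vec c_k)\cdots U(\vec c_1)$. We write $L(d)$ for the least $k$ such that every $U\in U(d)$ is a product of exactly $k$ of these gates.
\end{defn}

Length is subadditive. A product of diagonal unitaries and $k$ copies of $F$ has length at most $k+4$. In particular diagonal and circulant unitaries have length $O(1)$, and $\len(U^\dagger)\le3\len(U)+4$. The identity is a product of four gates and, by (\ref{eq:chirp}), also of five. Hence it is a product of any number $k\ge12$ of them, and
\begin{equation}\label{eq:pad}
L(d)\le 12+\max_U\len(U).
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large integers $d$,
\[
d+1\ \le\ L(d)\ \le\ d+C\,d\,\frac{\log\log\log d}{\log\log d}.
\]
\end{thm}

The lower bound is the usual count. Products of $k$ gates depend smoothly on $k(d-1)+1$ parameters, so for $k\le d$ they form a null set in $U(d)$. It applies to every deterministic pattern that measures the sites in order, in any orthonormal bases. Indeed, if each branch is proportional to a unitary then the outcome probabilities do not depend on the input. The first outcome vector $b$ must then have entries of equal modulus, and by induction so must the later ones. Allowing finitely many Pauli errors still leaves a null set.

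\subsection{Notation}

From now on $d$ is sufficiently large, and $c$, $C$ and the constants in $O(\cdot)$ are positive and absolute. We put
\[
\ell=\lceil\log d\rceil,\qquad \eps=1/\log\log d .
\]
A quantity is \emph{negligible} if it is $O(e^{-c\sqrt d})$. We write $\|A\|$ for the operator norm and $\|A\|_2$ for the Hilbert--Schmidt norm. On $d\times d$ matrices we also use
\[
\langle A,B\rangle=d^{-1}\tr A^\dagger B,\qquad |A|=\langle A,A\rangle^{1/2}.
\]
The Hermitian matrices with this inner product form a real Euclidean space $\mathcal H$. Linear maps on matrices, such as $\Ad(W)A=WAW^\dagger$ and $\ad(H)A=[H,A]$, carry the operator norm induced by $|\cdot|$.

The associated bi-invariant geodesic distance on $U(d)$ is $\delta(U,V)=|H|$, where $UV^\dagger=e^{\ii H}$ and $\|H\|\le\pi$. It satisfies
\[
|U-V|\le\delta(U,V)\le\tfrac\pi2|U-V|,\qquad \delta(e^{\ii H},e^{\ii H'})\le|H-H'| .
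\]

\section{Sparse gates on the d1WQC}\label{sec:sparse}

\subsection{Performing a layer of two-level gates}

\begin{defn}
A \emph{layer} is a unitary that is a direct sum of $1\times1$ blocks and of $2\times2$ blocks on disjoint pairs $\{j,j+a\}$, with the same $a\in\Z_d$ for all pairs.
\end{defn}

For even $d$, certain layers are built from circulants in \cite{LLM,GQ}. The following approximate construction works for all layers and all $d$.

\begin{lem}\label{lem:layer}
Every layer is within negligible operator norm distance of a gate of length $O(1)$.
\end{lem}

\begin{proof}
First work on $\ell^2(\Z)$, with $X$ the shift and $P\ket t=(-1)^t\ket t$. Put
\[
A=\frac{X+X^\dagger}2,\quad B=\frac{X-X^\dagger}{2\ii},\quad \phi=\arcsin\frac A{\sqrt2},\quad \psi=\arctan B .
\]
These four operators commute with each other and anticommute with $P$. Conjugating $e^{\ii\phi}P$ by $e^{\ii\pi P/4}$ gives $(\cos\phi)P+\sin\phi$. Also $e^{\ii\psi}\cos\phi=(1+\ii B)/\sqrt2$. Therefore
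\begin{equation}\label{eq:had}
K:=e^{\ii\psi/2}\,e^{\ii\pi P/4}\,e^{\ii\phi}\,Pe^{-\ii\pi P/4}\,e^{-\ii\psi/2}=\frac{P+A+\ii BP}{\sqrt2}.
\end{equation}
Since $A+\ii BP$ swaps $\ket{2t}$ and $\ket{2t+1}$, the operator $K$ is the Hadamard gate on each such pair.

Suppose that $a$ has order $n\ge\sqrt d$ in $\Z_d$. Choose an origin on each cycle of $j\mapsto j+a$ and label its points $t=0,\dots,n-1$. We may split the layer into $O(1)$ layers in each of which, for suitable origins, all pairs are of the form $\{2t,2t+1\}\subset[n/4,3n/4]$. By the Euler decomposition such a layer equals $1+K(D-1)K^\dagger$ up to diagonal unitaries on either side. Here $D$ is a diagonal unitary equal to $1$ off the pairs.

Define $\tilde K\in U(d)$ by the product in (\ref{eq:had}), with $X^a$ in place of $X$ and with $P=(-1)^t$ on each cycle. Its factors are circulant or diagonal, so its length is $O(1)$. The three circulant symbols are real-analytic on the unit circle, so truncating their Fourier series at degree $n/20$ changes them by $O(e^{-cn})$. After truncation a vector supported in $[n/4,3n/4]$ never reaches the ends of the labelling. Hence $\tilde K$ and $K$ differ negligibly on such vectors, and $\tilde KD\tilde K^\dagger$ is the required approximation.

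If $a$ has order less than $\sqrt d$, then $a-1$ has order greater than $\sqrt d$, because $\gcd(a,d)\gcd(a-1,d)\le d$. Each triple $\{j,j+1,j+a\}$ meets at most six others, so the pairs fall into seven classes with disjoint triples. In each class, conjugation by the swaps $\{j,j+1\}$ reduces the problem to the differences $1$ and $a-1$.
\end{proof}

\subsection{Performing a gate of low rank}

\begin{lem}\label{lem:rank}
If $V$ is unitary and $\rank(V-1)\le r$, where $1\le r\le d$, then $V$ is within negligible operator norm distance of a gate of length $O(r\log(2d/r))$.
\end{lem}

\begin{proof}
Take $r$ to be an integer and cut $\{0,\dots,d-1\}$ into consecutive blocks of size $r$, the last possibly shorter. Pair the blocks. The range of $V-1$ projects to a space of dimension at most $r$ on each pair, and a unitary on that pair moves this space into its first block. A unitary on at most $2r$ levels is a nearest-neighbour mesh of depth $O(r)$ \cite{Reck}. The meshes for all pairs use only two differences, so together they make up $O(r)$ layers.

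Repeat on the surviving blocks, which are equally spaced. After $O(\log(2d/r))$ rounds the range lies in one block. Apply the appropriate element of $U(r)$ there and undo the rounds. Lemma \ref{lem:layer} completes the proof.
\end{proof}

\section{Approximating a gate with $o(d)$ measurements}\label{sec:approx}

A generator drawn from a fixed linear space of dimension $kd$ has correlation about $\sqrt{k/d}$ with a typical direction in $\mathcal H$. A curved family with $O(kd)$ parameters can do better, by a factor of order $\sqrt{\log k}$. The next lemma achieves this in every direction, with $k$ of order $\log d$. It is proved in appendix \ref{app:corr}.

\begin{lem}\label{lem:corr}
Let $H\in\mathcal H$ satisfy $\|H\|\le\pi$ and $|H|\ge1/\log d$. There is $Y\in\mathcal H$ with $|Y|\le1$ such that $\len(e^{\ii\theta Y})=O(\log d)$ for all real $\theta$ and
\[
\langle H,Y\rangle\ge\beta|H|,\qquad \beta=c\sqrt{\frac{\log d\,\log\log d}{d}} .
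\]
\end{lem}

\begin{thm}\label{thm:approx}
Let $1/\log d\le\eta\le1$. For every $U\in U(d)$ there is a gate $W$ with
\[
\delta(U,W)\le\eta,\qquad \len(W)=O\!\left(\frac{d\log(2/\eta)}{\log\log d}\right).
\]
\end{thm}

\begin{proof}
We use matching pursuit \cite{MZ} on the group. Write $U=e^{\ii H}$ with $\|H\|\le\pi$. If $|H|>\eta$, take $Y$ from lemma \ref{lem:corr} and put $\theta=\langle H,Y\rangle$. Then
\[
\delta(Ue^{-\ii\theta Y},1)^2\le|H-\theta Y|^2\le(1-\beta^2)\,\delta(U,1)^2 .
\]
Replace $U$ by $Ue^{-\ii\theta Y}$ and repeat. The process stops after $O(\beta^{-2}\log(2/\eta))$ steps, each of length $O(\log d)$.
\end{proof}

\section{Exact implementation near the identity}\label{sec:exact}

\subsection{Systems of rotations}

For a sequence $f=(f_0,\dots,f_n)$ in a normed space, define the H\"older norm
\[
\hn f=\|f_0\|+\max_{s<t}\frac{\|f_t-f_s\|}{\sqrt{(t-s)/n}} .
\]
For sequences of matrices the underlying norm is the operator norm.

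\begin{defn}
A \emph{system} with $n$ factors is a list of linear maps $J_i:E_i\to\mathcal H$ defined on finite-dimensional real Euclidean spaces. For $x=(x_i)$ in $E=\bigoplus_iE_i$ we write $|x|$ for the Euclidean norm and put
\[
Jx=\sum_iJ_ix_i,\qquad \Psi(x)=e^{\ii J_1x_1}\cdots e^{\ii J_nx_n}.
\]
We call $\Psi$ the \emph{product} of the system, and write $\hn x$ for the H\"older norm of the partial sums $\sum_{i\le t}J_ix_i$. The system is \emph{$\sigma$-regular} if $\sigma|Z|\le|J^\dagger Z|\le4|Z|$ for all $Z\in\mathcal H$. Its \emph{noise} $g$ is the centred Gaussian vector in $E$ with covariance $d^{-2}$ times the identity.
\end{defn}

We use three results on random matrices. For a random matrix $Z$ with at most $p$ rows and columns, let $v(Z)^2$ be the norm of the covariance matrix of its entries. Let $s(Z)^2=\max(\|\E\hat Z\hat Z^\dagger\|,\|\E\hat Z^\dagger\hat Z\|)$, where $\hat Z=Z-\E Z$.

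\begin{itemize}
\item[(R1)] If $Z$ is centred Gaussian then $\E\|Z\|\le Cs\sqrt{\log p}$. This is the noncommutative Khintchine inequality; see \cite[\S1.1]{BBH}.
\item[(R2)] If $Z$ is centred Gaussian then $\|Z\|\le2s+C\sqrt{vs}\,(\log p)^{3/4}+Cvt$ with probability at least $1-e^{-t^2}$ \cite[\S2.1]{BBH}.
\item[(R3)] Let $Z=Z_0+\sum_jZ_j$ be a $p\times p$ matrix, where $Z_0$ is fixed, the $Z_j$ are independent and centred, and all are Hermitian. Suppose that $s(Z)\le2$ and that $v(Z)$ and all $\|Z_j\|$ are at most $R\le1$. With probability at least $1-p^{-3}$, every eigenvalue of $Z$ is within $CR^{1/3}\log p$ of the spectrum of
\[
Z_{\rm free}=Z_0\otimes1+\sum_rA_r\otimes(a_r+a_r^\dagger).
\]
Here the $a_r^\dagger$ are free creation operators, so that $a_ra_{r'}^\dagger=\delta_{rr'}$, and the Gaussian series with Hermitian coefficients $A_r$ has the same covariance as $Z$. This combines the spectrum universality theorem of \cite[\S2.2.1]{BH} with \cite[Theorem 2.1]{BBH}.
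\end{itemize}

We also use the fact that the expected norm of a centred Gaussian vector is monotone in its covariance, which follows from Jensen's inequality.

\subsection{A spanning family of bases}

For prime $d$, the traceless matrices diagonal in $d+1$ mutually unbiased bases give an orthogonal decomposition of the traceless part of $\mathcal H$ \cite{WF}. We need a substitute in every dimension.

\begin{lem}\label{lem:frame}
There is an $(\eps/5)$-regular system with $n$ factors, $d\le n\le2d$, and with $\|J\|\le3$, that has the following properties.
\begin{itemize}
\item[(a)] Each $J_i$ is the inclusion of a subspace $E_i\subset\mathcal H$ of matrices diagonal in an orthonormal basis $\mathcal B_i$.
\item[(b)] The overlap $\mu_{ij}=\max\{|\langle u|v\rangle|^2:u\in\mathcal B_i,\ v\in\mathcal B_j\}$ is $O(\ell/d)$ for $i\ne j$, unless $i$ or $j$ is one of $O(\ell^2)$ exceptional indices.
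\item[(c)] If the product $\Phi(x)=e^{\ii x_1}\cdots e^{\ii x_n}$ is cut into $m$ consecutive pieces, their lengths add up to at most $(1+\eps)d+O(d/\ell+m)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\lceil(1+\eps)d/\ell\rceil$ diagonal unitaries $D_w$ with independent uniform phases. The ordinary bases are the columns of $D_wQ^tF$ for $0\le t<\ell$, in lexicographic order of $(w,t)$. Let $k$ be their number. Call $a\in\Z_d$ \emph{long} if its order is at least $\ell$. Let $E_{w,t}$ be the Hermitian part of the span of the orthonormal matrices
\[
D_wQ^tX^aQ^{-t}D_w^\dagger,\qquad a\text{ long}.
\]

Fewer than $\ell^2$ values of $a$ are not long. For each nonzero one, the edges $\{j,j+a\}$ split into at most three matchings. The real symmetric matrices supported on a matching are diagonalised by a single layer, and so are the imaginary antisymmetric ones. Together with the diagonal matrices, these $O(\ell^2)$ spaces decompose orthogonally the part of $\mathcal H$ supported on the cyclic diagonals that are not long. We append them as the exceptional factors, after replacing each diagonalising layer by its approximation from lemma \ref{lem:layer}. This replacement changes $J$ negligibly, and we ignore it in the estimates below.

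Property (a) is clear. For fixed $w$ the change between consecutive bases is $F^\dagger QF$, which contains a single $F$ by (\ref{eq:chirp}). Each change of $w$, each exceptional factor and each cut costs $O(1)$ more. This gives (c).

For $w\ne w'$ an overlap amplitude is an average of $d$ independent uniform phases. Hoeffding's inequality gives (b) for all such pairs with probability $1-o(1)$. For $w=w'$ the amplitude is a normalised Gauss sum, whose squared modulus is at most $\gcd(t-t',d)/d\le\ell/d$.

It remains to prove regularity. The complex extension of $JJ^\dagger$ preserves each cyclic diagonal, and it is the identity on those that are not long. On a long diagonal $a$ it acts as $Y_aY_a^\dagger$, where $Y_a$ is the $d\times k$ matrix
\[
(Y_a)_{j,(w,t)}=d^{-1/2}\,D_w(j+a)\overline{D_w(j)}\,\omega^{taj}.
\]
Partition $\Z_d$ into transversals of the cycles of $j\mapsto j+a$. There are at least $\ell$ of them. Let $Y$ be $Y_a$ with the rows of one transversal removed. The remaining edges form a forest, so the phases $D_w(j+a)\overline{D_w(j)}$ in $Y$ are independent and uniform. The vectors $(\omega^{taj})_{j\in\Z_d}$, $0\le t<\ell$, are orthogonal, so
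\[
\E\,YY^\dagger=\alpha,\qquad \E\,Y^\dagger Y\le1,\qquad\text{where }\alpha=k/d\ge1+\eps .
\]

Apply (R3) to $Z=\left(\begin{smallmatrix}1&Y\\Y^\dagger&-1\end{smallmatrix}\right)$ with $R=\sqrt{2\ell/d}$. We have $Z^2\ge1$, and a Schur complement shows that $\lambda>0$ is in the spectrum of $Z$ exactly when $\lambda^2-1$ is in that of $YY^\dagger$. The same holds in the free model. There the creation part of $Y_{\rm free}^\dagger$ is $\sqrt\alpha$ times an isometry, and the annihilation part has norm at most $1$. It follows that the eigenvalues of $YY^\dagger$ are within $O(d^{-1/7})$ of
\[
[(\sqrt\alpha-1)^2,\ (\sqrt\alpha+1)^2].
\]
With probability $1-o(1)$ this holds for all of the at most $d^2$ choices of $a$ and transversal.

Two of the matrices $Y$ cover all rows of $Y_a$, so $\|Y_a\|^2\le8+o(1)$. A unit vector $z$ has norm at most $\ell^{-1/2}$ on some transversal, so
\[
\|Y_a^\dagger z\|\ge\tfrac\eps4\sqrt{1-1/\ell}-3\ell^{-1/2}\ge\tfrac{2\eps}9 .
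\]
Any choice of the $D_w$ for which these events hold gives the required system.
\end{proof}

\subsection{Solving up to a correction of low rank}

We shall solve $\Psi(x)=U$ by Newton's method. A linear correction that is small in $|\cdot|$ can be large in the H\"older norm that controls the nonlinear terms. The next lemma shows that, after subtracting a matrix of low rank, any error is almost as well behaved as Gaussian noise. It is in the spirit of Milman's low $M^*$ estimate \cite{Pisier}.

\begin{lem}\label{lem:flat}
Let $\nu$ be any norm on $\mathcal H$, and let $G\in\mathcal H$ be centred Gaussian with covariance $d^{-2}$ times the identity. For $H\in\mathcal H$ and $0<\alpha\le1$ there is $Y\in\mathcal H$ with
\[
\rank Y\le\alpha d,\qquad \nu(H-Y)\le C\alpha^{-3/2}\,|H|\;\E\nu(G).
\]
\end{lem}

\begin{proof}
Considering the component of $G$ along $H$ gives $\nu(H)\le Cd\,|H|\,\E\nu(G)$. So $Y=0$ will do if $\alpha\le8/d$.

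Otherwise remove from $H$ its eigenvalues of modulus greater than $2\alpha^{-1/2}|H|$. There are at most $\alpha d/4$ of them. Call the remainder $H_0$. Let $\Gamma$ be a standard complex Gaussian $d\times r$ matrix, where $r=\lfloor\alpha d/4\rfloor$, and put
\[
Y(\Gamma)=(\Gamma\Gamma^\dagger H_0+H_0\Gamma\Gamma^\dagger)/2r .
\]
This has rank at most $2r$ and mean $H_0$. For an independent copy $\Gamma'$, Jensen's inequality gives $\E\nu(Y(\Gamma)-H_0)\le\E\nu(Y(\Gamma)-Y(\Gamma'))$.

Write $\Gamma,\Gamma'=(A\pm B)/\sqrt2$ with $A$ and $B$ independent standard Gaussian matrices. Then $\Gamma\Gamma^\dagger-\Gamma'\Gamma'^\dagger=AB^\dagger+BA^\dagger$. Given $B$, the difference $Y(\Gamma)-Y(\Gamma')$ is a real-linear function of $A$, of norm at most $2\|B\|\|H_0\|/r$ with respect to $\|\cdot\|_2$. Its covariance is therefore at most that of $(2\sqrt d\,\|B\|\|H_0\|/r)\,G$. Since $\E\|B\|=O(\sqrt d)$,
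\[
\E\nu(Y(\Gamma)-H_0)\le C(d/r)\|H_0\|\,\E\nu(G).
\]
Choose $\Gamma$ satisfying this bound and take $Y=H-H_0+Y(\Gamma)$.
\end{proof}

\begin{thm}\label{thm:newton}
Let $\kappa>0$ be smaller than a suitable absolute constant. Consider a $\kappa$-regular system with $n$ factors, where $\log2n\le1/\kappa$, and a norm $N$ on $E$ with
\[
N(x)\ge|x|+\hn x,\qquad \E N(g)\le1/\kappa .
\]
Suppose that $N(x^0)\le\kappa^{10}$ and $\delta(U,\Psi(x^0))\le\eta\le\kappa^{50}$. Then $U=V\Psi(x)$ for some $x\in E$ and some unitary $V$ with
\[
N(x-x^0)\le\sqrt\eta,\qquad \rank(V-1)\le2\eta^{1/10}d .
\]
\end{thm}

\begin{proof}
Write the derivative of $\Psi$ at $x$ as $y\mapsto\ii(J(x)y)\Psi(x)$, so that $J(0)=J$. Lemma \ref{lem:jac} in appendix \ref{app:prod} shows that
\begin{equation}\label{eq:lip}
\|J(x)-J(x')\|\le\kappa^{-2}N(x-x')
\end{equation}
on the ball $N\le2\kappa^{10}$. On this ball $J(x)$ therefore has a right inverse of norm at most $2/\kappa$.

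Put $\eta_t=\eta^{(3/2)^t}$ and $V_0=1$. Suppose that $U=V_te^{\ii H}\Psi(x^t)$ with $|H|\le\eta_t$, and let $T$ be the right inverse of $J(x^t)$. Define $\nu(Z)=N(TZ)+\|Z\|$. The covariance of $TG$ is at most that of $2g/\kappa$, and $\E\|G\|=O(1)$. Hence $\E\nu(G)\le3\kappa^{-2}$. Lemma \ref{lem:flat} with $\alpha=\eta_t^{1/10}$ gives $H=Y+Z$, where
\[
\rank Y\le\eta_t^{1/10}d,\qquad \nu(Z)\le s_t:=\kappa^{-3}\eta_t^{17/20}.
\]
Set $x^{t+1}=x^t+TZ$ and $V_{t+1}=V_te^{\ii Y}$. Since $\sum_ts_t\le\sqrt\eta$, the iterates stay in the ball.

Differentiating $e^{-\ii uZ}\Psi(x^t+uTZ)$ in $u$ and using (\ref{eq:lip}) gives
\[
|\Psi(x^{t+1})-e^{\ii Z}\Psi(x^t)|\le\kappa^{-2}s_t^2 .
\]
The usual commutator bound gives
\[
|e^{\ii H}-e^{\ii Y}e^{\ii Z}|\le\tfrac12|[Y,Z]|\le|Y|\,\|Z\|\le2s_t^2 .
\]
Thus $\delta(V_{t+1}^\dagger U,\Psi(x^{t+1}))\le\kappa^{-3}s_t^2=\kappa^{-9}\eta_t^{17/10}\le\eta_{t+1}$, and the induction continues.

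The $x^t$ converge. The $V_t$ are constant once $\eta_t^{1/10}d<1$, and $\rank(V_t-1)\le d\sum_t\eta_t^{1/10}\le2\eta^{1/10}d$. Passing to the limit proves the theorem.
\end{proof}

\subsection{Grouping the factors}

Applied directly to the system of lemma \ref{lem:frame}, theorem \ref{thm:newton} requires an initial error that is an inverse power of $\log d$. Theorem \ref{thm:approx} does not supply this with $o(d)$ measurements. We therefore solve a problem with far fewer factors first.

Put $m=\ell^{10}$ and $M=\ell^{240}$. Divide the $n$ indices into $M$ consecutive \emph{groups} $I$ whose sizes differ by at most one. Collect these into $m$ \emph{sections} $S$, each of $M/m$ consecutive groups. The \emph{grouped system} has one factor for each group. It has the same $E$ and $J$ as the original system, but its product is
\[
\Psi(x)=\prod_I\exp\Big(\ii\sum_{i\in I}x_i\Big).
\]
Let $\|x\|_{\rm f}$ and $\|x\|_{\rm c}$ be the H\"older norms of $x$ in the original (fine) and grouped (coarse) systems. The leading difference between $\Phi$ and $\Psi$ is governed by the map $\Lambda(x):E\to\mathcal H$ given by
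\[
\Lambda(x)y=\ii\sum_I\ \sum_{i,j\in I,\ j<i}[x_j,y_i].
\]
This is linear in $x$, so we can include it in a norm:
\begin{equation}\label{eq:N}
N(x)=|x|+\|x\|_{\rm c}+\ell^{-1}\|x\|_{\rm f}+\ell^{-2}\sqrt M\,\|\Lambda(x)\| .
\end{equation}

\begin{lem}\label{lem:noise}
We have $\E N(g)=O(1)$. Moreover $\E(|g|+\hn g)=O(\ell)$ for any system with $d\le n\le2d$ and $\|J\|\le4$ that has property (a) of lemma \ref{lem:frame}.
\end{lem}

\begin{proof}
As $\dim E\le2d^2$, we have $\E|g|^2\le2$. By (a) we can write $g_j=\sum_{u\in\mathcal B_j}\xi_u\ket u\bra u$, where $(\xi_u)$ has covariance at most $1/d$. In particular $\E g_j^2\le1/d$. The sum of the $g_j$ over an interval of $r$ indices thus has $s^2\le r/d$, and it has $v^2\le\|J\|^2/d$. By (R2) and a union bound there is a random variable $\Xi$ with $\E\Xi=O(1)$ such that all these sums have norm at most
\[
\Xi\,d^{-1/2}\big(r^{1/2}+r^{1/4}\ell^{3/4}\big).
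\]
This proves the second assertion and bounds the third term of (\ref{eq:N}). It also gives $\E\|g\|_{\rm c}=O(1)$, because each group has more than $\ell^3$ indices.

For the last term we use (R1). Let $I(j)$ be the group containing $j$. By independence,
\[
\E|\Lambda(g)y|^2\le\frac4d\sum_j\Big|\sum_{i\in I(j),\ i>j}y_i\Big|^2\le\frac CM|y|^2 .
\]
For the adjoint, let $P_i$ be the orthogonal projection onto $E_i$. For $Z\in\mathcal H$,
\[
\E\big|P_i(\ii[Z,g_j])\big|^2\le\frac4{d^2}\sum_{v\in\mathcal B_i}\sum_{u\in\mathcal B_j}|\bra vZ\ket u|^2|\langle u|v\rangle|^2\le\frac{4\mu_{ij}}d|Z|^2 .
\]
There are $O(d^2/M)$ pairs $j<i$ in a common group, of which $O(\ell^2d/M)$ involve an exceptional index. Summing over them and using (b) gives $\E|\Lambda(g)^\dagger Z|^2\le C\ell^2|Z|^2/M$. Hence $\E\|\Lambda(g)\|\le C\ell^{3/2}/\sqrt M$.
\end{proof}

A solution of the grouped problem can now be turned into a measurement pattern that has a much smaller error and still has a regular system of free parameters.

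\begin{lem}\label{lem:transfer}
Suppose that $N(x)\le\eps^{50}$. There are a unitary $\Omega$ and an $(\eps/10)$-regular system with $n$ factors, property (a) and product $\Psi'$, such that
\[
\delta(\Psi(x),\Omega)\le\ell^{-100},\qquad \len(\Psi'(y)\Omega)\le(1+2\eps)d\quad\text{for all }y .
\]
\end{lem}

\begin{proof}
Subscripts denote partial products at the point $x$. For example, $\Phi_I$ is the product over $I$, and $\Phi_{S,<i}$ is the product over the indices of $S$ that precede $i$. By (\ref{eq:N}) we have $\|\Lambda(x)\|\le\ell^2/\sqrt M$. When the partial sums are restarted on a section or on a group, their H\"older norms become $O(\ell/\sqrt m)$ and $O(\ell/\sqrt M)$ respectively. Lemma \ref{lem:prod} applies in both cases.

\emph{The error on a section.} Let $x_I$ be the restriction of $x$ to $I$. Lemma \ref{lem:prod}(c) gives
\[
\Phi_I-\Psi_I=\tfrac\ii2\Lambda(x)x_I+O(\ell^5M^{-3/2})
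\]
in operator norm. Substitute this into
\[
\Phi_S-\Psi_S=\sum_{I\subset S}\Phi_{S,<I}(\Phi_I-\Psi_I)\Psi_{S,>I}.
\]
By lemma \ref{lem:prod}(a), the maps $Z\mapsto\Phi_{S,<I}Z\Psi_{S,>I}$ form a sequence of H\"older norm $O(1)$. Lemma \ref{lem:dyadic}(a) then gives
\[
|\Phi_S-\Psi_S|\le C\ell\,\|\Lambda(x)\|\,|x|+C\ell^5M^{-1/2}\le\rho:=C\ell^{-115}.
\]

\emph{The pattern.} Let $V_S$ agree with $\Phi_S^\dagger\Psi_S$ on the eigenspaces whose eigenvalues are further than $m^{-2}$ from $1$, and be the identity elsewhere. Then
\[
\rank(V_S-1)\le\rho^2m^4d,\qquad \|\Phi_SV_S-\Psi_S\|\le m^{-2},\qquad |\Phi_SV_S-\Psi_S|\le\rho .
\]
Let $\tilde V_S$ be the approximation to $V_S$ from lemma \ref{lem:rank}. These $m$ gates have total length $O(d/\ell)$. Put $\Omega=\prod_S\Phi_S\tilde V_S$. Telescoping gives
\[
\delta(\Psi(x),\Omega)\le Cm\rho\le\ell^{-100},\qquad \|\Omega_{<S}-\Psi_{<S}\|\le2/m .
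\]
The matrices in $E_i$ commute, so
\[
\prod_S\Phi_S(x+y)\tilde V_S=\Psi'(y)\,\Omega ,
\]
where $\Psi'$ is the product of the system $J'_i=\Ad(\Omega_{<S}\Phi_{S,<i})J_i$, $i\in S$. This system has property (a) once each $E_i$ is identified with its image. The bound on the length follows from lemma \ref{lem:frame}(c).

\emph{Regularity.} Put $J''_i=\Ad(\Psi_{<I(i)})J_i$. Lemmas \ref{lem:dyadic}(a) and \ref{lem:prod}(a), applied to the grouped system, give
\[
\|J''-J\|\le C\log(2M)\,\|x\|_{\rm c}=o(\eps).
\]
On a section $S$, expand the two maps
\[
y\mapsto\sum_{i\in S}\Ad(\Phi_{S,<i})y_i,\qquad y\mapsto\sum_{i\in S}\Ad(\Psi_{S,<I(i)})y_i
\]
to first order in $x$. By lemmas \ref{lem:dyadic}(a) and \ref{lem:prod}, both maps have norm $O(1)$ and both remainders have norm $O(\ell^4/m)$. Their first-order terms differ by the restriction of $\Lambda(x)$ to $S$. Together with the bound on $\Omega_{<S}-\Psi_{<S}$, this shows that $J'-J''$ has norm $O(\ell^4/m)$ on each section. By Cauchy--Schwarz over the sections,
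\[
\|J'-J''\|=O(\ell^4/\sqrt m)=O(1/\ell)=o(\eps).
\]
So $\|J'-J\|=o(\eps)$, and regularity follows from lemma \ref{lem:frame}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $U\in U(d)$ and put $\kappa=\eps^2$. By theorem \ref{thm:approx} we can write $U=U_1W$, where
\[
\delta(U_1,1)\le\kappa^{50},\qquad \len(W)=O\big(d\eps\log(1/\eps)\big).
\]

The grouped system is $\kappa$-regular, and $\log2M=O(1/\eps)\le1/\kappa$. By lemma \ref{lem:noise}, theorem \ref{thm:newton} applies to it with the norm (\ref{eq:N}) and $x^0=0$. This gives
\[
U_1=V\Psi(x),\qquad N(x)\le\eps^{50},\qquad \rank(V-1)\le2\eps^{10}d .
\]

Take $\Omega$ and $\Psi'$ from lemma \ref{lem:transfer}. Apply theorem \ref{thm:newton} to the new system, with $\ell^{-2}$ in place of $\kappa$ and with the norm $|y|+\hn y$. Lemma \ref{lem:noise} again verifies the hypothesis on the noise. We obtain
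\[
\Psi(x)\Omega^\dagger=V'\Psi'(y),\qquad |y|+\hn y\le\ell^{-50},\qquad \rank(V'-1)\le2\ell^{-10}d .
\]
Thus $U=VV'\,\Psi'(y)\,\Omega W$.

By lemma \ref{lem:rank} there is a gate $\tilde V$ of length $O(\eps d)$ within negligible distance of $VV'$. Then $\tilde V^\dagger VV'\Psi'(y)$ is within a negligible distance $\eta$ of $\Psi'(y)$. Apply theorem \ref{thm:newton} once more, starting from $y$. Now $2\eta^{1/10}d<1$, so the low-rank correction is the identity and $\tilde V^\dagger VV'\Psi'(y)=\Psi'(y')$ for some $y'$. Therefore, exactly,
\[
U=\tilde V\cdot\Psi'(y')\Omega\cdot W .
\]
The three factors have total length $d+O(d\eps\log(1/\eps))$, and (\ref{eq:pad}) completes the proof.
\end{proof}

\section{Extensions to other models}

A product of $k$ gates $U(\vec c)$ with the last Fourier transform removed is an interferometer with $k$ phase masks. Theorem \ref{thm:main} therefore closes the factor of two left in \cite{GQ}. It also has a form that does not mention the Fourier transform.

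\begin{cor}
Every $d\times d$ unitary is a product of $(1+o(1))d$ unitary matrices that are alternately circulant and diagonal. The leading constant is optimal.
\end{cor}

\begin{proof}
Pad the factorisation so that its length is a multiple of four. Write each pair of gates as $FDFD'=(FDF^\dagger)F^2D'$. The involution $F^2$ normalises both the circulant and the diagonal unitaries, so its even number of copies can be brought together and cancelled. The lower bound is the parameter count of section \ref{sec:wire}.
\end{proof}

\section{Conclusion}

An arbitrary one-qudit gate costs $(1+o(1))d$ measurements on a linear cluster, so to leading order every parameter of every measurement basis can be put to use. Approximation to fixed accuracy in the normalised Hilbert--Schmidt norm is asymptotically cheaper, at $O(d/\log\log d)$ measurements. We have not determined whether $L(d)-d$ is bounded, or whether patterns of nearly optimal length can be found in time polynomial in $d$.

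\appendix

\section{Products of many small rotations}\label{app:prod}

In this appendix $\lambda=\log2n$. The first lemma is the dyadic argument of Rademacher and Menshov. The second uses it at the borderline exponent $1/2$ of Young integration, a setting familiar from rough path theory \cite{Lyons}. We use without comment that $\max_t\|f_t\|\le\hn f$ and that $\hn{ff'}\le C\hn f\hn{f'}$ for termwise products.

\begin{lem}\label{lem:dyadic}
(a) Let $B=(B_1,\dots,B_n)$ map $\bigoplus_iE_i$ linearly into the $d\times d$ matrices, and let $\mathcal A_0,\dots,\mathcal A_n$ be linear maps on matrices. Then
\[
\Big|\sum_i\mathcal A_{i-1}B_iy_i\Big|\le C\lambda\,\hn{\mathcal A}\,\|B\|\,|y| .
\]
(b) For sequences of matrices $f$ and $b$, put $(f\star b)_t=\sum_{i\le t}f_{i-1}(b_i-b_{i-1})$. Then $\hn{f\star b}\le C\lambda\hn f\hn b$.
\end{lem}

\begin{proof}
Let $t_p=2^p\lfloor t/2^p\rfloor$ and write $\mathcal A_t=\mathcal A_0+\sum_p(\mathcal A_{t_p}-\mathcal A_{t_{p+1}})$. There are $O(\lambda)$ values of $p$. For fixed $p$ the difference is constant on each of $O(n/2^p)$ consecutive blocks, and its norm is at most $\hn{\mathcal A}\sqrt{2^p/n}$. By Cauchy--Schwarz over the blocks, each $p$ contributes at most $C\hn{\mathcal A}\|B\||y|$. This proves (a).

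For (b), consider the increment of $f\star b$ from $s$ to $t$, and decompose $f$ in the same way with origin $s$. The first term is $f_s(b_t-b_s)$. Each scale adds $O((t-s)/2^p)$ terms of norm at most $\hn f\hn b\,2^p/n$.
\end{proof}

\begin{lem}\label{lem:prod}
For Hermitian $H_1,\dots,H_n$ put $\Sigma_t=\sum_{i\le t}H_i$ and $W_t=e^{\ii H_1}\cdots e^{\ii H_t}$. Define $\Sigma'$ and $W'$ in the same way from $H'_1,\dots,H'_n$. Suppose that $\hn\Sigma$ and $\hn{\Sigma'}$ are at most $h$, where $\lambda h$ is smaller than a suitable absolute constant. Then
\begin{itemize}
\item[(a)] $\hn{W-W'}$ and $\hn{\Ad W-\Ad W'}$ are at most $C\hn{\Sigma-\Sigma'}$;
\item[(b)] $\hn{W-1-\ii\Sigma}$ and $\hn{\Ad W-1-\ii\ad\Sigma}$ are at most $C\lambda h^2$;
\item[(c)] $\big\|W_n-e^{\ii\Sigma_n}+\frac12\sum_{j<i}[H_j,H_i]\big\|\le C\lambda^2h^3$.
\end{itemize}
\end{lem}

\begin{proof}
Put $b_t=\sum_{i\le t}(e^{\ii H_i}-1)$, and define $b'$ likewise. Since $\|H_i\|,\|H_i'\|\le h/\sqrt n$, Taylor expansion gives $\hn{b-\ii\Sigma}\le h^2$ and $\hn{b-b'}\le C\hn{\Sigma-\Sigma'}$. We have the identities
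\[
W-1=b+(W-1)\star b,
\]
\[
W-W'=(b-b')+(W-W')\star b+(W'-1)\star(b-b').
\]
By lemma \ref{lem:dyadic}(b), the map $f\mapsto f\star b$ has norm $O(\lambda h)\le1/2$. The first identity gives $\hn{W-1}=O(h)$ and then (b) for $W$. The second gives (a) for $W$. The statements for $\Ad W$ follow by multiplying out.

Substituting (b) into the first identity gives
\[
W_n=1+\ii\Sigma_n-\tfrac12\sum_iH_i^2-\sum_{j<i}H_jH_i+O(\lambda^2h^3).
\]
Subtracting $e^{\ii\Sigma_n}=1+\ii\Sigma_n-\frac12\Sigma_n^2+O(h^3)$ proves (c).
\end{proof}

\begin{lem}\label{lem:jac}
In any system, if $\lambda\hn x$ and $\lambda\hn{x'}$ are smaller than a suitable absolute constant, then $\|J(x)-J(x')\|\le C\lambda\|J\|\hn{x-x'}$.
\end{lem}

\begin{proof}
With $H_i=J_ix_i$ we have
\[
J(x)y=\sum_i\Ad(W_{i-1})B_iy_i,\qquad B_i=\int_0^1\Ad(e^{\ii uH_i})J_i\,du .
\]
Now $\|B_i-B'_i\|\le C\|J\|\hn{x-x'}/\sqrt n$. By Cauchy--Schwarz, $\|B-B'\|\le C\|J\|\hn{x-x'}$, and in particular $\|B\|\le C\|J\|$. Apply lemmas \ref{lem:dyadic}(a) and \ref{lem:prod}(a).
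\end{proof}

\section{Proof of lemma \ref{lem:corr}}\label{app:corr}

We first show that shallow circuits include very many well separated unitaries. The count parallels the familiar one for product states of $k$ qubits, where each angle is resolved to about $k^{-1/2}$. We then scramble $H$ so that it correlates with this family as a random matrix would.

Let $q=2^k$. A \emph{butterfly} on $\C^q$ is a unitary $W=D_kK_k\cdots D_1K_1$, where $K_i$ is the Hadamard gate on bit $i$ and the $D_i$ are arbitrary diagonal unitaries.

\begin{lem}\label{lem:pack}
For large $k$ there is a set $\mathcal W$ of at least $e^{cqk\log k}$ butterflies such that $\|W-W'\|_2^2\ge q$ for distinct $W,W'\in\mathcal W$.
\end{lem}

\begin{proof}
Fix $W$ and give $W'$ independent uniform phases. It is enough to show that $|\tr W^\dagger W'|>q/2$ has probability at most $e^{-cqk\log k}$. A maximal family with all pairwise overlaps at most $q/2$ then has the required size.

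Let $P_i$ average a function on $\{0,1\}^k$ over bit $i$. Put $f_0=1$ and $f_i=\bar D_iD'_iP_if_{i-1}$. A butterfly has exactly one path from each input to each output, so $q^{-1}\tr W^\dagger W'$ is the mean of $f_k$. The values of $f_i$ lie in the unit disc. In passing from $f_i$ to $f_{i+1}$ the mean square decreases by
\[
e_i=\frac1{2q}\sum_{\{z,z'\}}|f_i(z)-f_i(z')|^2,
\]
where the sum is over the pairs differing in bit $i+1$. These losses add up to at most $1$.

Call $i\in\{1,\dots,k-1\}$ \emph{quiet} if $f_i$ has mean square at least $1/4$ and $e_i\le4/k$. If the overlap exceeds $q/2$, then at least $k/2$ indices are quiet. At a quiet index, at least $3q/32$ pairs contain a point where $|f_i|\ge1/4$, and at most $q/32$ pairs have $|f_i(z)-f_i(z')|>16/\sqrt k$. So at least $q/16$ pairs contain such a point and have difference at most $16/\sqrt k$.

Given $D'_1,\dots,D'_{i-1}$, the moduli of the values of $f_i$ are fixed and their phases are independent and uniform. The conditional probability that $i$ is quiet is thus at most $2^q(C/\sqrt k)^{q/16}\le k^{-cq}$. Whether $i$ is quiet is determined by $D'_1,\dots,D'_i$. The probability of at least $k/2$ quiet indices is therefore at most $2^kk^{-cqk/2}$.
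\end{proof}

We shall use Talagrand's minoration for Bernoulli processes \cite{Tal}, in the form stated in \cite[\S2]{BL}. Suppose that real vectors $\xi_1,\dots,\xi_r$ are at mutual Euclidean distance at least $a$, and that all their entries have modulus at most $b$. Then, for independent uniform signs $s_j$,
\begin{equation}\label{eq:sud}
\E\max_i\sum_js_j\xi_i(j)\ge c\min\big(a\sqrt{\log r},\ a^2/b\big).
\end{equation}

\begin{proof}[Proof of lemma \ref{lem:corr}]
If the diagonal of $H$ carries half of $|H|^2$, take $Y$ to be that diagonal, normalised. Otherwise conjugate $H$ by $FD$, where $D$ is diagonal with independent uniform phases. Each entry of the result has mean square at least $|H|^2/2d$. Let $n$ be the power of two with $d/4<n\le d/2$. For some $D$, the block $T$ in rows $0,\dots,n-1$ and columns $n,\dots,2n-1$ satisfies
\[
\tau:=\|T\|_2\ge|H|\sqrt{d/32},\qquad \|T\|\le\pi .
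\]
The conjugation costs length $O(1)$, so we may assume that $T$ is a block of $H$ itself.

We shall find a product $B\in U(n)$ of $O(\log d)$ layers with
\begin{equation}\label{eq:goal}
\re\tr TB\ge c\,\tau\sqrt{\log d\,\log\log d}.
\end{equation}
This is enough. The matrix $Y=\left(\begin{smallmatrix}0&B^\dagger\\B&0\end{smallmatrix}\right)\oplus0$ has $|Y|\le1$ and $\langle H,Y\rangle=2d^{-1}\re\tr TB$, and it is diagonalised by $O(\log d)$ layers. Replacing these layers as in lemma \ref{lem:layer} preserves $|Y|$ and changes $\langle H,Y\rangle$ negligibly.

\emph{Scrambling.} Let $K$ be the Walsh--Hadamard matrix on $\C^n$, with entries $n^{-1/2}\chi_u(j)$. Let $\Pi,\Pi'$ be uniform permutation matrices, and let $\Delta,\Delta'$ be diagonal with entries uniform on $(\pm1\pm\ii)/\sqrt2$, all independent. Put
\[
T'=K\Pi\Delta\,T\,\Delta'\Pi'K .
\]
Take $k=\lfloor\frac15\log_2n\rfloor$ and $q=2^k$, and let $T'_1,\dots,T'_{n/q}$ be the diagonal $q\times q$ blocks of $T'$. For $W_r\in\mathcal W$ put
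\[
B=\Delta'\Pi'K\Big(\bigoplus_rW_r\Big)K\Pi\Delta,\qquad\text{so that}\quad \tr TB=\sum_r\tr T'_rW_r .
\]
This $B$ is a product of $O(\log d)$ layers, since any permutation of $n$ points is a Bene\v s network of depth $2\log_2n-1$ \cite{Benes}. To obtain (\ref{eq:goal}) it now suffices to show that, for each block,
\begin{equation}\label{eq:block}
\E\max_{W\in\mathcal W}\re\tr T'_rW\ge c\,\tau\,\frac qn\sqrt{k\log k}.
\end{equation}

For $u,v$ in the block we can write $T'_{uv}=\sum_j\Delta_j\xi_{uv}(j)$, where
\[
\xi_{uv}(j)=n^{-1/2}\chi_u(p(j))\,(Ty_v)(j),\qquad y_v(l)=n^{-1/2}\Delta'_l\chi_v(p'(l)),
\]
and $p,p'$ are independent uniform permutations. The vectors $\xi_{uv}$ do not depend on $\Delta$. Put $\xi_W=\sum_{u,v}W_{vu}\xi_{uv}$, so that $\tr T'_rW=\sum_j\Delta_j\xi_W(j)$.

\emph{Separation.} With $\Theta=\diag(\chi_{u\oplus u'}(p(j)))$, the Gram matrix of the $\xi_{uv}$ has entries
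\[
\xi_{uv}^\dagger\xi_{u'v'}=n^{-2}\sum_{l,l'}\bar\Delta'_l\Delta'_{l'}\,\chi_v(p'(l))\chi_{v'}(p'(l'))\,(T^\dagger\Theta T)_{ll'} .
\]
The terms with $l\ne l'$ are uncorrelated, so their sum has second moment at most $n^{-4}\|T^\dagger\Theta T\|_2^2=O(n^{-3})$. The terms with $l=l'$ add up to
\[
n^{-2}\sum_{j,l}|T_{jl}|^2\,\chi_{u\oplus u'}(p(j))\,\chi_{v\oplus v'}(p'(l)).
\]
This equals $\tau^2/n^2$ if $(u,v)=(u',v')$. Otherwise one of the two characters gives a uniformly random balanced sequence of signs $s_l$, for which $\E(\sum_lw_ls_l)^2\le2\sum_lw_l^2$. The rows and columns of $T$ have norm at most $\pi$, so the second moment is again $O(n^{-3})$.

The Gram matrix therefore differs from $\tau^2/n^2$ times the identity by a matrix whose expected squared Hilbert--Schmidt norm is $O(q^4/n^3)$. This is $o(\tau^4/n^4)$, because $q\le n^{1/5}$ and $\tau^2\ge cn/\log^2d$. With probability $1-o(1)$ the Gram matrix is thus at least $\tau^2/2n^2$. By lemma \ref{lem:pack}, the vectors $\xi_W$ for $W\in\mathcal W$ are then at mutual distance at least
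\[
a=\frac\tau n\sqrt{q/2}.
\]

\emph{Size of the entries.} By Hoeffding's inequality, with probability $1-o(1)$ we have $|(Ty_v)(j)|\le C\sqrt{\log n/n}$ for all $v$ and $j$. Since $W$ is unitary, Cauchy--Schwarz then gives
\[
|\xi_W(j)|\le b=Cq\sqrt{\log n}/n .
\]

On these two events, apply (\ref{eq:sud}) to the $2n$ signs that make up $\Delta$. The ratio $a/b\ge c\sqrt{n/q}\,(\log d)^{-3/2}$ exceeds $\sqrt{qk\log k}$. Hence the expectation over $\Delta$ in (\ref{eq:block}) is at least $ca\sqrt{qk\log k}$. Off these events it is nonnegative, being the expected maximum of centred variables. This proves (\ref{eq:block}), and with it the lemma.
\end{proof}

\end{document}
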